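# Albanese varieties with modulus on singular varieties and in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato and Russell gave two Hodge-theoretic presentations of the Albanese variety with modulus of a smooth proper complex variety relative to a divisor. We prove the first for every proper complex variety and the second for every normal one, relative to any closed subscheme. We also prove the syntomic and crystalline presentations that they expected in characteristic $p$. These require neither normal crossings nor resolution of singularities.

## 1. Results

Let $X$ be a proper integral variety of dimension $n\ge1$ over an algebraically closed field $k$, with function field $K$. Let $Y\subsetneq X$ be a closed subscheme with ideal $I$, and put $U=X_{\rm reg}-Y$. The letter $v$ denotes a point of codimension one, and $r_v$ is the length of $\mathcal O_{Y,v}$.

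Algebraic groups are smooth, connected and commutative. We write $L$ for the affine part of a group and $L_u$ for the unipotent part of $L$. Below we define *admissible* rational maps from $X$ to groups. The Albanese variety with modulus is the target of an admissible map $\alpha$ through which every admissible map factors, up to translation, by a unique homomorphism.

### Previous results

Kato and Russell [KR1, Thm. 1.4] proved Theorem A below for $X$ smooth and $Y$ a divisor. Esnault, Srinivas and Viehweg [ESV] treated singular projective $X$ without modulus. The later Hodge-theoretic constructions with modulus [BS, BK, IY] assume $X$ smooth.

In characteristic $p$, Russell [Ru] constructed $\mathrm{Alb}(X,Y)$ for smooth $X$; see [BK] for another construction. In [KR1, 1.7] the authors expect presentations of the $p$-adic completion of $\mathrm{Alb}(X,Y)(k)$ by syntomic and crystalline cohomology. Duality theorems for de Rham–Witt sheaves with modulus have since been proved [JSZ, GK, RR, HW]. To my knowledge, the expected presentations have not.

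### Characteristic zero

Let $k=\mathbb C$. Put $S^q=\ker(\Omega^q_X\to\Omega^q_Y)$, using Kähler differentials, and let $\omega_X\subset\Omega^n_K$ be the dualizing sheaf. Define
$$Z=\{\eta\in\Omega^1_K:\ d\eta=0,\ \ \eta\wedge S^{n-1}\subset\omega_X\}.$$
A rational map to a group is admissible if it pulls invariant 1-forms back into $Z$. For singular curves this is Rosenlicht's condition. For normal $X$ it is the Kato–Russell condition $\mathrm{mod}_v\le r_v$ for all $v$ (§3.1).

On the analytic space of $X$, let $\mathcal D_{X,Y}(n)$ be the kernel of the map from $[\mathbb Z(n)\to\mathcal O_X\to\dots\to\Omega_X^{n-1}]$ to the corresponding complex on $Y$.

**Theorem A.** *The group $\mathrm{Alb}(X,Y)$ exists.*

1. *For all $X$ and $Y$ there is an exact sequence*
$$0\to\mathrm{Alb}(X,Y)\to H^{2n}(X,\mathcal D_{X,Y}(n))\to\mathbb Z\to0 .$$
2. *If $X$ is normal and $J=(I:\sqrt I)$, there is an exact sequence*
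$$H^{n-1}(X,\Omega^n_X)\to H_c^{2n-1}(X-Y,\mathbb C/\mathbb Z(n))\oplus H^{n-1}(X,\Omega^n_X/J\Omega^n_X)\to\mathrm{Alb}(X,Y)\to0 .$$

Normality cannot be dropped in (2). For a cuspidal cubic with $Y=\emptyset$, the middle term is zero and the group is $\mathbb G_a$.

### Characteristic $p$

Let $\operatorname{char}k=p$ and let $X$ be normal. There are two notions of modulus, which we index by $\epsilon\in\{\log,\flat\}$. For $r=r_v$ and $i\ge0$ put
$$e_i=\begin{cases}0& r=0,\\ r/p^i&\epsilon=\flat\text{ and }p^{i+1}\mid r,\\ \lceil r/p^i\rceil-1&\text{otherwise.}\end{cases}$$
With $\varphi$ the Frobenius of $W_m$, define
$$P_{v,m}=\{(f_{m-1},\dots,f_0)\in W_m(K):v(f_i)\ge-e_i\},\qquad P^\varphi_{v,m}=\sum_{j\ge0}\varphi^jP_{v,m}.$$
The $P_{v,m}$ are the $W_m(\mathcal O_v)$-modules of Brylinski and Matsuda. For $r\ge1$, $P^\varphi_{v,m}$ is the group $\mathrm{fil}^F_{r-1}$, respectively ${}^\flat\mathrm{fil}^F_r$, of [KR2].

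Any $\psi\in G(K)$ can be written $l_v+g_v$ with $l_v\in L(K)$ and $g_v\in G(\mathcal O_v)$. Call $\psi$ admissible if

- it is regular at every $v\notin Y$, and
- $h(l_v)\in P^\varphi_{v,m}$ for all $v$, all $m$ and all homomorphisms $h:L\to W_m$.

Denote the universal group by $G^\epsilon$. For $X$ smooth and $Y$ a divisor, $G^{\log}$ is Russell's $\mathrm{Alb}(X,Y)$, by its universal property [Ru]. The two notions agree unless $p$ divides a nonzero $r_v$. They do differ in general: on $\mathbb P^2$, with $Y$ equal to $p$ times the line at infinity, $xy^{p-1}$ is admissible only for $\flat$.

Let $j:X-Y\to X$ be the inclusion. Let $\nu_m^\epsilon$ be the étale sheaf of rational de Rham–Witt forms of length $m$ generated by
$$d\log[x_1]\cdots d\log[x_n],\qquad x_1\in\ker(\mathcal O_X^\times\to\mathcal O_Y^\times).$$
Here $x_2,\dots,x_n$ lie in $j_*\mathcal O^\times$ if $\epsilon=\log$, as in [JSZ], and in $\mathcal O_X^\times$ if $\epsilon=\flat$.

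Let $\mathbb Z/p^m(n)_{X,Y}$ be the fibre of the restriction map from the syntomic complex [BMS] of $X$ to that of $Y$. It is the analogue of $\mathcal D_{X,Y}(n)$. Cohomology in characteristic $p$ is étale.

**Theorem B.** *The group $G^\epsilon$ exists.*

1. *For every $m\ge 1$ there is a canonical exact sequence*
$$0\to G^\epsilon(k)/p^m\to H^n(X,\nu^\epsilon_m)\to\mathbb Z/p^m\to0 .$$
*It sends $\alpha(x)-\alpha(x')$ to the cycle class of $x-x'$, for $x,x'\in U(k)$. Moreover,*
$$H^n(X,\nu_m^\flat)=H^{2n}(X,\mathbb Z/p^m(n)_{X,Y}).$$
2. *Suppose $X$ is smooth and $p^m>r_v$ for all $v$. Put $\Pi=\varprojlim_s H^{n-1}(X,W_s\Omega^n_{X,\log})$. The $p$-primary torsion of $G^\epsilon(k)$ has a canonical presentation*
$$\Pi\to H^{2n-1}_{\rm crys}(X/W)[\tfrac1p]^{\varphi=p^n}\oplus H^{n-1}(X,W_m\Omega^n_{X,\log}/\nu^\epsilon_m)\to G^\epsilon(k)\{p\}\to0 .$$

The inverse limit of (1) presents the $p$-adic completion of $G^\epsilon(k)$. If $(X,Y)$ is defined over $\mathbb F_q$ and $k=\overline{\mathbb F}_q$, the Galois invariants of the cokernel in (2) give the $p$-adic completion of $G^\epsilon(\mathbb F_q)$. This answers [KR1, 1.7] over algebraically closed and finite fields. I make no claim about the completion over other perfect fields.

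## 2. An existence criterion

Admissible maps are regular on $U$, by Weil's extension theorem (and §3.1 over $\mathbb C$). We normalize them to vanish at a fixed point of $U$. The following argument is due to Serre [Se].

**Lemma 1.** *Suppose admissibility is preserved by products, by composition with homomorphisms, and by passing to a subgroup containing the image. If the groups generated by admissible maps have bounded dimension, a universal admissible map exists.*

*Proof.* Any two generating admissible maps are dominated by a third, with values in a subgroup of the product. Choose one, $U\to G_0$, of maximal dimension. The sum map $U^N\to G_0$ is dominant for some $N$.

If a generating admissible map $U\to G$ dominates it, then $G\to G_0$ is an isogeny and $k(G_0)\subset k(G)\subset k(U^N)$. The algebraic closure of $k(G_0)$ in $k(U^N)$ is a finite extension, so the degree of the isogeny is bounded. A map with maximal degree is universal. ∎

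## 3. Proof of Theorem A

### 3.1. The modulus condition

Let $v$ be a regular point of $X$, with uniformizer $t$ and $r=r_v\ge1$. At $v$ we have $S^{n-1}=t^r\Omega^{n-1}(\log t)$ and $\omega_X=t\,\Omega^n(\log t)$. So the condition on $\eta$ at $v$ is $\eta\in t^{1-r}\Omega^1(\log t)$. If $r=0$, the condition is that $\eta$ be regular.

Write $\psi=l_v+g_v$, and let $l'_i$ and $l_i$ be the multiplicative and additive coordinates of $l_v$. Modulo regular forms, the pullbacks of invariant forms are spanned by the $d\log l_i'$ and the $dl_i$. The condition therefore says that $v(l_i)\ge1-r$ if $r\ge1$, and that $\psi$ is regular if $r=0$. This is $\mathrm{mod}_v(\psi)\le r$ in the sense of [KR1, 5.5].

### 3.2. Closed forms

Choose a resolution $\tilde X\to X$ that is an isomorphism over $U$, with $E=\tilde X-U$ a simple normal crossing divisor. Put $A=\mathrm{Alb}(\tilde X)$ and $\Sigma=H^0(\tilde X,\mathcal O(*E)/\mathcal O)$.

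The inclusion $\Omega^\bullet(\log E)\subset\Omega^\bullet(*E)$ is a quasi-isomorphism. Hence a closed algebraic 1-form $\eta$ on $U$ is locally $df+\lambda$ with $\lambda$ logarithmic. The function $f$ is unique modulo $\mathcal O$, so $\eta$ has a polar part $s(\eta)\in\Sigma$. We define the residues of $\eta$ to be those of $\lambda$.

Conversely, as in [FW], an element $s\in\Sigma$ has a boundary $\partial s\in H^1(\tilde X,\mathcal O)=\mathrm{Ext}^1(A,\mathbb G_a)$. This gives an extension $G_s$ of $A$ by $\mathbb G_a$, and a lift $U\to G_s$ of the Albanese map with polar part $s$. The pullbacks of the invariant forms are spanned by $H^0(\tilde X,\Omega^1)$ and one form $\eta_s$, which has polar part $s$ and no residues.

By [De], the sequence
$$0\to H^0(\tilde X,\Omega^1(\log E))\to H^1(U,\mathbb C)\to H^1(\tilde X,\mathcal O)\to0$$
is exact. With the appropriate sign for $\partial$, the map $\eta\mapsto([\eta],s(\eta))$ therefore gives
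$$H^0(U,\Omega^1)^{d=0}\cong H^1(U,\mathbb C)\times_{H^1(\tilde X,\mathcal O)}\Sigma ,\tag{3.1}$$
since both sides are extensions of $\Sigma$ by $H^0(\tilde X,\Omega^1(\log E))$.

### 3.3. Uniformization

The space $Z\subset\mathrm{Hom}(S^{n-1},\omega_X)$ is finite-dimensional. Pullback of invariant forms along a generating map is injective. So $G=\mathrm{Alb}(X,Y)$ exists by Lemma 1, and $\mathrm{Lie}(G)^\vee\subset Z$. We prove equality.

Let $v$ be any codimension-one point of $X$. Lift a transcendence basis of $k(v)$ to $u_2,\dots,u_n\in\mathcal O_{X,v}$, and put $\kappa=\mathbb C(u_2,\dots,u_n)$ and $du=du_2\cdots du_n$. Then $\mathcal O_{X,v}$ is a local ring of a curve over $\kappa$. By Rosenlicht's description of the dualizing sheaf, $\xi\wedge du\in\omega_{X,v}$ if and only if
$$\sum_{w\mid v}\mathrm{Res}_{w/\kappa}(a\xi)=0\quad\text{for all }a\in\mathcal O_{X,v},\tag{3.2}$$
where $w$ runs over the points of $\tilde X$ above $v$.

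Put $\rho_v(\eta)=\sum_{w\mid v}[k(w):k(v)]\,\mathrm{res}_w\eta$. Suppose $\lambda$ is logarithmic and $\gamma\in\Omega^{n-1}_{X,v}$ restricts to $g\,du$ on $k(v)$. For $\xi\wedge du=\lambda\wedge\gamma$, the sum in (3.2) equals $\rho_v(\lambda)\mathrm{Tr}_{k(v)/\kappa}(\bar ag)$. If $v\in Y$ and $\gamma\in S^{n-1}$, then $g=0$. Membership in $\omega_X$ is tested in codimension one, so a global logarithmic form satisfies
$$\lambda\in Z\iff\rho_v(\lambda)=0\text{ for all }v\notin Y.$$

The global logarithmic forms are the invariant forms of Serre's semi-abelian Albanese variety of $U$ [Se]. The conditions $\rho_v=0$ are integral linear conditions on residues, so they cut out the invariant forms of a quotient by a subtorus. The map to this quotient is admissible. Hence all logarithmic forms in $Z$ lie in $\mathrm{Lie}(G)^\vee$.

Now let $\eta\in Z$ and $s=s(\eta)$. Exact forms have no residues, so (3.2) with $\xi=\eta$ and $a=1$ gives $\rho_v(\eta)=0$ for $v\notin Y$. Thus the logarithmic form $\eta-\eta_s$ lies in $Z$. Then $\eta_s\in Z$, so $U\to G_s$ is admissible. It follows that $\eta\in\mathrm{Lie}(G)^\vee$.

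The map $H_1(U,\mathbb Z)\to H_1(G,\mathbb Z)$ is surjective. Otherwise $\alpha$ would lift through an isogeny of degree greater than one. The lift would be admissible, and universality would split the isogeny, which is impossible. Therefore
$$G(\mathbb C)=Z^\vee/\operatorname{im}H_1(U,\mathbb Z),\tag{3.3}$$
where cycles act by integration.

### 3.4. Proof of (1)

We use top-degree duality, as in [ESV]. There is an exact sequence
$$H_c^{2n-1}(X-Y,\mathbb Z(n))\to\mathbb H^{2n-1}(X,S^{<n})\to H^{2n}(X,\mathcal D_{X,Y}(n))\to\mathbb Z\to0 .$$
Its second term is the cokernel of $d:H^n(X,S^{n-2})\to H^n(X,S^{n-1})$.

Duality and GAGA identify $H^n(X,S^q)^\vee$ with the space of rational $(n-q)$-forms $\eta$ such that $\eta\wedge S^q\subset\omega_X$. A compactly supported smooth $(q,n)$-form $\chi$ on $U$ defines a class in $H^n(X,S^q)$. Its pairing with $\eta$ is $\pm(2\pi i)^{-n}\int\chi\wedge\eta$, by compatibility of the traces of $X$ and $\tilde X$. No nonzero $\eta$ annihilates all these classes, so they span $H^n(X,S^q)$.

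Stokes' theorem now shows that the transpose of $d$ is $\pm d$. Hence $\mathbb H^{2n-1}(X,S^{<n})=Z^\vee$.

The group $H_1(U,\mathbb Z)=H_c^{2n-1}(U,\mathbb Z(n))$ surjects onto $H_c^{2n-1}(X-Y,\mathbb Z(n))$, because the singular locus has real dimension at most $2n-2$. By the formula for the pairing, it maps to $Z^\vee$ by integration, up to sign. So (3.3) proves (1).

### 3.5. Proof of (2)

As $X$ is normal, $H_c^{2n-1}(X-Y)=H_c^{2n-1}(U)$. As in [KR1, 6.2], the map from $H^{n-1}(X,\Omega_X^n)$ to $H_c^{2n-1}(U,\mathbb C)$ is pullback to $\tilde X$, followed by the transpose of $H^1(U,\mathbb C)\to H^1(\tilde X,\mathcal O)$.

Since $H_c^{2n}(U,\mathbb Z)$ is torsion-free, (3.3) reduces us to identifying $Z$, compatibly with its map to $H^1(U,\mathbb C)$, with
$$H^1(U,\mathbb C)\times_{H^{n-1}(X,\Omega^n_X)^\vee}H^{n-1}(X,\Omega^n_X/J\Omega_X^n)^\vee .\tag{3.4}$$

Compute the duals with the residual complex of $X$. The complex of homomorphisms from $\Omega^n_X$ to it begins
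$$K\to\bigoplus_vK/\mathcal O_v\to\cdots,$$
and its $H^1$ is $H^{n-1}(X,\Omega^n_X)^\vee$. The last factor of (3.4) is the space of 1-cocycles lying in $\bigoplus J_v^{-1}/\mathcal O_v$, where $J_v=(t^{r_v-1})$ for $v\in Y$. The transpose of pullback maps the corresponding complex for $\tilde X$ to this one. In degree one it forgets the exceptional divisors.

Thus an element of (3.4) is a pair $(c,s)$ in which $s\in\bigoplus J_v^{-1}/\mathcal O_v$ extends to some $\tilde s\in H^0(\tilde X,K/\mathcal O)$ whose boundary is the image of $c$. The extension is unique, since a rational function without poles on $X$ is constant. It has no poles on $U$, so it lies in $\Sigma$. By (3.1) and §3.1, these pairs are exactly the elements of $Z$. ∎

## 4. A local computation in characteristic $p$

From now on $\operatorname{char}k=p$ and $X$ is normal. We fix $\epsilon$ and omit it from the notation.

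We use the following facts on a smooth $n$-dimensional scheme ([Il, I.3], [Ek], [Ren, §1]). The sheaf $W_m\Omega^n$ is dualizing for $W_m\mathcal O$, and the sequence
$$0\to W_{m-1}\Omega^n\xrightarrow{\underline p}W_m\Omega^n\xrightarrow{F^{m-1}}\Omega^n\to0\tag{4.1}$$
is exact. The Cartier operator $C$ is the surjective endomorphism of $W_m\Omega^n$ defined by $CF=R$, where $R$ is restriction. It commutes with $F$ and $\underline p$, and
$$V=\underline pC,\qquad C(\varphi(f)\eta)=fC(\eta),\qquad\ker(1-C)=W_m\Omega^n_{\log}.$$

Fix $v$ and put $r=r_v$. In this section $\mathcal O$ is $\mathcal O_{X,v}$ or its strict henselization, and $K$ is its fraction field. Complete a uniformizer $t$ to a $p$-basis by units $u_2,\dots,u_n$, and put $\theta=d\log t\,d\log u_2\cdots d\log u_n$. Then $\Omega^n_{\mathcal O}=t\mathcal O\theta$ and $C(b^p\theta)=b\theta$.

Let $P\subset W_m(K)$ be defined by the bounds $e_i$. Let $P'=\{f:\varphi f\in P\}\subset P$; it is defined by the bounds $\lfloor e_i/p\rfloor$. Put
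$$P^\perp=\{\eta\in W_m\Omega^n_K:P\eta\subset W_m\Omega^n_{\mathcal O}\}=\mathrm{Hom}(P,W_m\Omega^n_{\mathcal O}).$$
A finite $W_m\mathcal O$-module without $[t]$-torsion is maximal Cohen–Macaulay. It therefore equals its bidual and has no $\mathrm{Ext}^1$ into $W_m\Omega^n_{\mathcal O}$.

**Lemma 2.** *(a) $C(P^\perp)=(P')^\perp\supset P^\perp$.*

*(b) If $\mathcal O$ is strictly henselian, $(P^\perp)^{C=1}$ is the stalk of $\nu_m$.*

Related computations appear in [KR2, §7], [JSZ] and [RR].

*Proof.* **Step 1: dévissage.** For $a\in K$ we have
$$V^{m-1}(a)\eta=\underline p^{m-1}C^{m-1}(aF^{m-1}\eta).$$
An $\mathcal O$-submodule of $\Omega_K^n$ that is not contained in $\Omega^n_{\mathcal O}$ contains the $C$-fixed form $\theta$. Hence, for every $e$,
$$V^{m-1}(t^{-e}\mathcal O)\eta\text{ is regular}\iff F^{m-1}\eta\in t^{e+1}\mathcal O\theta .$$
In particular, $\eta$ annihilates $V^{m-1}K$ exactly when $F^{m-1}\eta=0$. Dualizing $0\to V^{m-1}(t^{-e_0}\mathcal O)\to P\to RP\to0$ and using (4.1) now gives an exact sequence
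$$0\to(RP)^\perp\xrightarrow{\underline p}P^\perp\xrightarrow{F^{m-1}}t^{e_0+1}\mathcal O\theta\to0.\tag{4.2}$$
There is a corresponding sequence for $P'$.

The formula $C(\varphi(f)\eta)=fC\eta$ gives $C(P^\perp)\subset(P')^\perp$. Equality holds for $m=1$ because $C(b^p\theta)=b\theta$. It follows for all $m$ from (4.2). This proves (a).

**Step 2: symbols lie in $P^\perp$.** Part (b) is standard for $r=0$, so let $r\ge1$. Let $d\log[1+a]\,\beta$ be a generator of the stalk, with $v(a)\ge r$ and $\beta=d\log[x_2]\cdots d\log[x_n]$. It is fixed by $C$.

The module $P$ is additively generated by the $V^{m-1-i}[b]$ with $v(b)\ge-e_i$. By the projection formula, it suffices to show that $[b]\,d[1+a]\,\beta$ is regular in $W_{i+1}\Omega^n_K$. Write $[1+a]=1+\sum_{j\le i}V^j[a_j]$ with $v(a_j)\ge r$, and put $c=b^{p^j}a_j$. Then
$$[b]\,dV^j[a_j]\,\beta=dV^j([c]\beta)-V^j([c]\,d\log[b]\,\beta).$$
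If $v(c)\ge1$, both terms are regular, since $[t]\,d\log[t]=d[t]$.

The only other possibility is that $\epsilon=\flat$, $j=i$, $p^{i+1}\mid r$, $v(b)=-r/p^i$ and $v(c)=0$. Then $\beta$ is regular, and the arguments of $V^j$ have length one. In length one $d\log b$ is regular, because $p\mid v(b)$. So both terms are again regular.

**Step 3: the converse.** Call a symbol *of level $s$* if $x_1\in1+t^s\mathcal O$. By [JSZ, Thm. 1.2.1 and Prop. 1.2.3], $(t^s\mathcal O\theta)^{C=1}$ is generated by log symbols of level $s$, for $s\ge1$.

If $p\nmid s$, the log and $\flat$ symbols of level $s$ generate the same group, in every length. Indeed, $1+t^s\mathcal O$ is generated by the $1+ut^s$ with $u$ a unit, and the Steinberg relation gives
$$s\,d\log[1+ut^s]\,d\log[t]=-d\log[1+ut^s]\,d\log[-u].$$
So we may assume that $\epsilon=\log$ or $p\mid r$. In either case $(t^{e_0+1}\mathcal O\theta)^{C=1}$ is generated by $\epsilon$-symbols of level $r$. This settles $m=1$.

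Let $\eta\in(P^\perp)^{C=1}$. After subtracting symbols, (4.2) lets us write $\eta=\underline p\eta'$ with $\eta'\in((RP)^\perp)^{C=1}$. The module $RP$ is the one attached to $\lceil r/p\rceil$. By induction on $m$, $\eta'$ is a sum of $\epsilon$-symbols of that level. Since $(1+a)^p=1+a^p$, the form $\underline p\eta'$ is a sum of $\epsilon$-symbols of level $r$. ∎

## 5. Duality

Let $\Lambda=W_m(k)$, with Frobenius $\sigma$. Let $D=\Lambda[\varphi^{\pm1}]$, where $\varphi a=\sigma(a)\varphi$. For a $\Lambda[\varphi]$-module $M$ put
$$M^*=\mathrm{Hom}_{\Lambda[\varphi]}(M,\Lambda)=\mathrm{Hom}_D(M[\varphi^{-1}],\Lambda).$$

**Lemma 3.** *The $D$-module $\Lambda$ is injective, so $M\mapsto M^*$ is exact. For every group $G$, evaluation gives $G(k)/p^m\cong\mathrm{Hom}(G,W_m)^*$.*

*Proof.* The ring $D/p$ is a principal left ideal domain. The module $k$ is divisible over it, hence injective. Both $D$ and $\Lambda$ are free over $\mathbb Z/p^m$, so $R\mathrm{Hom}_D(D/p,\Lambda)=k$. Thus $\mathrm{Ext}^1_D(M,\Lambda)=0$ when $pM=0$, and then for all $M$ by dévissage.

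The smooth unipotent group $G/p^mG$ is killed by $V^m$. By Dieudonné theory [DG, V §1.4], its $k$-points are the maps of Dieudonné modules $\mathrm{Hom}(G,W_m)\to W_m(k)$. Compatibility with $V$ is automatic, since $\varphi V=p$ and $\sigma$ is bijective. ∎

Let $\mathcal K^\bullet$ be the residual complex of $W_mX$ over $\Lambda$, placed in degrees $0,\dots,n$. We use the following facts from Grothendieck duality ([Ek], [Ren, §1]).

- Over $X_{\rm reg}$, it is the Cousin resolution of $W_m\Omega^n$.
- For coherent $\mathcal G$, the trace makes $H^{n-j}(X,\mathcal G)$ and $H^j\mathrm{Hom}(\mathcal G,\mathcal K^\bullet)$ dual $\Lambda$-modules of finite length.
- The trace of Frobenius $C:\varphi_*\mathcal K^\bullet\to\mathcal K^\bullet$ extends the Cartier operator, and $\mathrm{Tr}\circ C=\sigma^{-1}\circ\mathrm{Tr}$.
- Composition with $C$ is a bijection $\mathrm{Hom}(\mathcal G,\mathcal K^j)\to\mathrm{Hom}(\varphi_*\mathcal G,\mathcal K^j)$.

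A *pair* $\mathcal G$ consists of coherent $W_m\mathcal O_X$-modules $\mathcal G_1,\mathcal G_0$, a linear map $\iota:\mathcal G_1\to\mathcal G_0$, and a linear surjection $c:\varphi_*\mathcal G_1\to\mathcal G_0$.

Put $E_i=\mathrm{Hom}(\mathcal G_i,\mathcal K^\bullet)$. The rule $C\circ c^*\mu=\mu\circ c$ defines a $\sigma$-linear injection $c^*:E_0\to E_1$. The $D$-linear map
$$D\otimes_\Lambda E_0\to D\otimes_\Lambda E_1,\qquad1\otimes\mu\mapsto1\otimes\iota^*\mu-\varphi^{-1}\otimes c^*\mu\tag{5.1}$$
is injective, as one sees from the lowest power of $\varphi$. Let $\Delta(\mathcal G)$ be its cokernel. By the snake lemma, $\Delta$ takes short exact sequences of pairs to short exact sequences of complexes.

**Proposition 4.** *The map $\iota-c$ is surjective on étale sheaves. Its kernel $\mathcal N$ satisfies, naturally in $\mathcal G$,*
$$H^{n-j}(X,\mathcal N)\cong H^j(\Delta(\mathcal G))^* .$$
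*On classes from $H^j(E_1)$, this pairing is given by coherent duality.*

*Proof.* Work over a strictly henselian local ring of $X$. Choose generators $g_1,\dots,g_s$ of $\mathcal G_0$ and elements $\xi_j$ with $c\xi_j=g_j$. Write $\iota\xi_j=\sum_i a_{ij}g_i$. Then
$$(c-\iota)\sum_j\varphi(x_j)\xi_j=\sum_i\Big(x_i-\sum_ja_{ij}\varphi(x_j)\Big)g_i .$$
The endomorphism $x\mapsto x-a\varphi(x)$ of the group scheme $W_m^s$ has identity differential. It is therefore étale and surjective, hence surjective on points of our ring. This proves the first claim.

Let $\check C$ denote Čech complexes for a finite affine cover. Then $R\Gamma(X,\mathcal N)$ is the fibre of $\iota-c:\check C(\mathcal G_1)\to\check C(\mathcal G_0)$.

Regard the skew polynomial ring $\Lambda[C]$ as a subring of $D$ through $C=\varphi^{-1}$. Since $D$ is flat over it, $\Lambda$ is an injective $\Lambda[C]$-module. So the trace extends along the quasi-isomorphism $\Gamma(X,\mathcal K^\bullet)\hookrightarrow\mathrm{Tot}\,\check C(\mathcal K^\bullet)$ to a $\Lambda[C]$-linear chain map with values in $\Lambda[-n]$. The extension is unique up to homotopy.

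Evaluation followed by this extension gives quasi-isomorphisms
$$\check C(\mathcal G_i)\to\mathrm{Hom}_\Lambda(E_i,\Lambda)[-n]=(D\otimes E_i)^*[-n].$$
They satisfy $\langle cx,\mu\rangle=\sigma^{-1}\langle x,c^*\mu\rangle$. Thus $\iota-c$ corresponds, on the level of complexes, to the transpose of (5.1). Lemma 3 finishes the proof. ∎

A scheme of finite type over $k$ has $p$-cohomological dimension at most its dimension (SGA 4, X, 5.2). Passing to filtered unions gives:

**(∗)** *If a $p$-power torsion étale sheaf on $X$ has zero stalks in codimension $<c$, then its cohomology vanishes in degrees $>n-c$.*

**Proposition 5.** *Let $M_m=\bigcap_vP^\varphi_{v,m}\subset W_m(K)$. Then $M_m[\varphi^{-1}]$ is finitely generated over $D$, and canonically*
$$H^n(X,\nu_m)\cong M_m^* .$$
*The cycle class of $x\in U(k)$ corresponds to evaluation at $x$.*

*Proof.* Let $\mathcal A\subset\mathcal H^0(\mathcal K^\bullet)$ be the coherent subsheaf of forms lying in $P_{v,m}^\perp$ at each $v$. Lemma 2 gives $\mathcal A\subset C\mathcal A$ only outside codimension two, so we first shrink $\mathcal A$. The device resembles the stable images of Cartier modules in [BB].

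Let $\mathcal G_1$ be the sum of all coherent subsheaves $\mathcal F\subset\mathcal A$ with $\mathcal F\subset C\mathcal F$. Put $\mathcal G_0=C\mathcal G_1$. With the inclusion and $C$, these form a pair.

We claim that $\mathcal G_1=\mathcal A$ on $U$ and in codimension $\le1$. The support of $(\mathcal A+C\mathcal A)/C\mathcal A$ misses $U$ and has codimension at least two. Take the ideal generated by Teichmüller lifts of functions vanishing on this support. A sufficiently high power $\mathcal B$ of it satisfies $\mathcal B\mathcal A\subset C\mathcal A$ and $\varphi(\mathcal B)\subset\mathcal B^2$. Therefore
$$C(\mathcal B^2\mathcal A)\supset\mathcal B\,C\mathcal A\supset\mathcal B^2\mathcal A .$$
So $\mathcal B^2\mathcal A\subset\mathcal G_1$, which proves the claim.

By Lemma 2(b), the sheaves $\mathcal N=\mathcal G_1^{C=1}$ and $\nu_m$ agree in codimension $\le1$. Comparing each with their intersection, (∗) gives $H^n(X,\nu_m)=H^n(X,\mathcal N)$.

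Next we compute $\Delta(\mathcal G)$ in degrees $0$ and $1$. We have $E_i^0=W_m(K)$, with $\iota^*=1$ and $c^*=\varphi$. Lemma 2(a) and biduality give
$$E_1^1=\bigoplus_vW_m(K)/P_{v,m},\qquad E_0^1=\bigoplus_vW_m(K)/P'_{v,m}.$$
Hence $\Delta(\mathcal G)$ begins
$$W_m(K)[\varphi^{-1}]\to\bigoplus_v\big(W_m(K)/P^\varphi_{v,m}\big)[\varphi^{-1}].\tag{5.2}$$
Its $H^0$ is $M_m[\varphi^{-1}]$, so Proposition 4 gives the isomorphism. Finite generation follows from the exact sequence
$$D\otimes H^0(E_1)\to H^0(\Delta(\mathcal G))\to D\otimes H^1(E_0),$$
since $D$ is noetherian.

Finally, let $f\in M_m$ and $x\in U(k)$. The construction is compatible with replacing $I$ by a power, so we may assume $f\in H^0(E_1)$. The pairing of $f$ with the class of $x$ is then $\mathrm{Tr}(fc_x)$, where $c_x\in H^n_x(W_m\Omega^n)$ is the local cycle class. This class is $C$-fixed and, with the usual normalization, has trace $1$ [Gr]. If $g\in W_m(\mathfrak m_x)$, then $gc_x=C^N(\varphi^N(g)c_x)=0$ for large $N$. Hence $\mathrm{Tr}(fc_x)=f(x)$. ∎

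## 6. Proof of Theorem B

### 6.1. Existence

First, $Vf\in P^\varphi_{v,m+1}$ implies $f\in P^\varphi_{v,m}$. We argue by induction on $N$, where $Vf\in\sum_{j\le N}\varphi^jP_{v,m+1}$. The case $N=0$ is clear.

Otherwise write $Vf=h+\varphi g$, with $h\in P_{v,m+1}$ and $g$ in the sum over $j<N$. Let $-b$ be the leading component of $g$. Then $h=\varphi[b]+Vh'$, with $[b]\in P_{v,m+1}$ and $h'\in P_{v,m}$. Also $g+[b]=Vg'$ for some $g'$. By induction $g'\in P^\varphi_{v,m}$, and $f=h'+\varphi g'$.

Put $W_\infty=\varinjlim_VW_m$. Since $e_{i+1}\le e_i$, the union of the $P^\varphi_{v,m}$ is a submodule of $W_\infty(K)$ over the Dieudonné ring. We have just shown that it meets $W_m(K)$ in $P^\varphi_{v,m}$. Homomorphisms from a subgroup of an affine group to $W_\infty$ extend to the whole group, and $\mathrm{Hom}(W_m,W_\infty)$ is generated by the inclusion [DG, V §1.4].

It follows that the stability hypotheses of Lemma 1 hold. It also follows that, when $L=W_m$, admissibility need only be tested with $h=\mathrm{id}$. In particular, $M_m$ is the module of admissible maps to $W_m$.

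Choose $m_0\geq 1$ with $p^{m_0}>r_v$ for all $v$. Then $e_i=0$ for $i\ge m_0$, so
$$p^{m_0}P^\varphi_{v,m}\subset W_m(\mathcal O_v)\quad\text{for all }m.\tag{6.1}$$

Let $G$ be generated by an admissible map. Then $\mathrm{Hom}(G,W_m)$ embeds in $M_m/\Lambda$, which is killed by $p^{m_0}$. By Lemma 3, $p^{m_0}G$ is $p$-divisible, hence semi-abelian. Its dimension is at most $\dim G/L_u$. This is bounded by the dimension of Serre's semi-abelian Albanese variety of $U$.

By Proposition 5, the directed family of submodules $\mathrm{Hom}(G,W_{m_0})[\varphi^{-1}]$ of $M_{m_0}[\varphi^{-1}]$ has a largest member. By Lemma 3 the groups $G(k)/p^{m_0}$ stabilize, so $\dim G/p^{m_0}G$ is bounded too. Lemma 1 now gives the universal group, which we call $G$ from here on.

### 6.2. Proof of (1)

Universality gives an exact sequence
$$0\to\Lambda\to M_m\to\mathrm{Hom}(G,W_m)\to0 .$$
Apply $*$, noting that $\Lambda^*=\mathbb Z/p^m$. Lemma 3 and Proposition 5 give the required sequence and its compatibility with cycle classes.

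For a strictly henselian local $\mathbb F_p$-algebra $B$, the syntomic complex $\mathbb Z/p^m(n)(B)$ lies in degrees $\le n$ [AMMN, §5]. Its $H^n$ is $K_n^M(B)/p^m$ [LM, Thm. 3.1]. The map from $K_n^M(B)$ to $K_n^M$ of a quotient of $B$ is surjective, and its kernel is generated by symbols with an entry mapping to $1$ [KS, Lemma 1.3.1].

Hence $\mathbb Z/p^m(n)_{X,Y}$ lies in degrees $\le n$, and $d\log$ maps its sheaf $\mathcal H^n$ onto $\nu_m^\flat$. This map is an isomorphism at the generic point, by the Bloch–Kato–Gabber theorem. By (∗),
$$H^{2n}(X,\mathbb Z/p^m(n)_{X,Y})=H^n(X,\mathcal H^n)=H^n(X,\nu^\flat_m).$$

### 6.3. Proof of (2)

Now $X$ is smooth. Sections of $\nu_m$ are $C$-fixed and regular in codimension one, so $\nu_m\subset W_m\Omega^n_{X,\log}$. Put
$$H=H^{n-1}(X,W_m\Omega^n_{X,\log}/\nu_m),$$
$$N_m=\{s\in H^0(X,W_m(K)/W_m\mathcal O_X):s_v\in P^\varphi_{v,m}/W_m\mathcal O_v\text{ for all }v\}.$$

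**Step 1: dualizing the cohomology.** Let $\Omega$ be the pair $(W_m\Omega_X^n,W_m\Omega_X^n,1,C)$. Let $\mathcal G\subset\Omega$ be the pair from Proposition 5. The complex $\Delta(\Omega)$ is the global Cousin complex of $W_m\mathcal O_X$ with $\varphi$ inverted. By exactness of $\Delta$ and (5.2), we have $H^1(\Delta(\Omega/\mathcal G))=N_m[\varphi^{-1}]$.

The kernel sheaf of the pair $\Omega/\mathcal G$ is $W_m\Omega^n_{X,\log}/\mathcal N$. Its $H^{n-1}$ equals $H$: compare both quotients with the quotient by $\mathcal N\cap\nu_m$, and use (∗). Proposition 4 therefore identifies the natural map
$$H^{n-1}(X,W_m\Omega^n_{X,\log})\to H$$
with the $*$-dual of the boundary map $N_m\to H^1(X,W_m\mathcal O_X)$.

**Step 2: the affine part.** By universality, $A=G/L$ is the usual Albanese variety. We claim that
$$\mathrm{Hom}(L,W_m)=N_m\times_{H^1(X,W_m\mathcal O_X)}\mathrm{Ext}^1(A,W_m).\tag{6.2}$$
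An element of the right side is an extension $G'$ of $A$ by $W_m$, together with the polar part of an admissible lift $X\dashrightarrow G'$ of the Albanese map. The polar part determines the lift up to translation. By universality, such a lift is the same as a homomorphism $G\to G'$ over $A$. These pairs correspond to homomorphisms $L\to W_m$ by pushout. This proves (6.2).

If the polar part is zero, the lift is a morphism on $X$. It then generates an abelian variety, so the homomorphism kills $L$. Thus $\mathrm{Hom}(L,W_s)\subset N_s$ for every $s$. By (6.1) and the hypothesis on $m$, $p^m$ kills $L_u$. Hence $L(k)/p^m=L_u(k)$.

**Step 3: the abelian part.** Let $M$ be a $\Lambda[\varphi]$-module of finite length over $\Lambda$. Fitting's lemma and Lang's theorem give $M^*=\mathrm{Hom}(M^{\varphi=1},\mathbb Z/p^m)$. By Artin–Schreier–Witt theory,
$$H^1(X,W_m\mathcal O_X)^*=\pi_1^{\rm ab}(X)/p^m,\qquad\mathrm{Ext}^1(A,W_m)^*=A(k)[p^m].$$
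In the second identification, a point $a$ pairs with an extension by $p^m\tilde a$, for any lift $\tilde a$. So the dual of $\mathrm{Hom}(L,W_m)\to\mathrm{Ext}^1(A,W_m)$ is the connecting map $\delta:A(k)[p^m]\to L_u(k)$.

The resulting isomorphism $H^{n-1}(X,W_m\Omega^n_{X,\log})\cong\pi_1^{\rm ab}(X)/p^m$ is given by cup product and trace, so it is compatible with changing $m$. Thus $\Pi$ is the pro-$p$ part of $\pi_1^{\rm ab}(X)$. The map $\Pi\to T_pA$ is surjective with finite kernel [KL, Lemma 5]. Together with [Mi, Prop. 1.15], this gives
$$V_pA=\Pi[\tfrac1p]=H^{2n-1}_{\rm crys}(X/W)[\tfrac1p]^{\varphi=p^n}.$$

**Step 4: two pushouts.** Dualizing (6.2) shows that $L_u(k)$ is the pushout of $A(k)[p^m]\leftarrow\Pi\to H$. Since $\Pi\to T_pA$ is surjective and $p^mH=0$, it is also the pushout of
$$T_pA\leftarrow\Pi\to H .$$

The sequence $0\to L_u(k)\to G(k)\{p\}\to V_pA/T_pA\to0$ is exact, because the $k$-points of a torus are uniquely $p$-divisible. For $x\in V_pA$, lift the class of $x/p^m$ to $G(k)\{p\}$ and multiply by $p^m$. This is a well-defined homomorphism, it lifts the projection to $V_pA/T_pA$, and on $T_pA$ it induces $\delta$. So $G(k)\{p\}$ is the pushout of
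$$V_pA\leftarrow T_pA\to L_u(k).$$

Combining the two, $G(k)\{p\}$ is the pushout of $V_pA\leftarrow\Pi\to H$. This is the presentation in (2). ∎

## References

- [AMMN] B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, *On the Beilinson fiber square*, Duke Math. J. 171 (2022).
- [BB] M. Blickle, G. Böckle, *Cartier modules: finiteness results*, J. reine angew. Math. 661 (2011).
- [BK] F. Binda, A. Krishna, *Zero cycles with modulus and zero cycles on singular varieties*, Compos. Math. 154 (2018).
- [BMS] B. Bhatt, M. Morrow, P. Scholze, *Topological Hochschild homology and integral p-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).
- [BS] F. Binda, S. Saito, *Relative cycles with moduli and regulator maps*, J. Inst. Math. Jussieu 18 (2019).
- [De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
- [DG] M. Demazure, P. Gabriel, *Groupes algébriques I*, 1970.
- [Ek] T. Ekedahl, *On the multiplicative properties of the de Rham–Witt complex I*, Ark. Mat. 22 (1984).
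- [ESV] H. Esnault, V. Srinivas, E. Viehweg, *The universal regular quotient of the Chow group of points on projective varieties*, Invent. Math. 135 (1999).
- [FW] G. Faltings, G. Wüstholz, *Einbettungen kommutativer algebraischer Gruppen und einige ihrer Eigenschaften*, J. reine angew. Math. 354 (1984).
- [GK] R. Gupta, A. Krishna, *Ramified class field theory and duality over finite fields*, arXiv:2104.03029.
- [Gr] M. Gros, *Classes de Chern et classes de cycles en cohomologie de Hodge–Witt logarithmique*, Mém. SMF 21 (1985).
- [HW] *Duality for Hodge–Witt sheaves with modulus*, arXiv:2611.40036.
- [Il] L. Illusie, *Complexe de de Rham–Witt et cohomologie cristalline*, Ann. Sci. ÉNS 12 (1979).
- [IY] F. Ivorra, T. Yamazaki, *Mixed Hodge structures with modulus*, arXiv:1712.07423.
- [JSZ] U. Jannsen, S. Saito, Y. Zhao, *Duality for relative logarithmic de Rham–Witt sheaves and wildly ramified class field theory over finite fields*, Compos. Math. 154 (2018); arXiv:1611.08720.
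- [KL] N. Katz, S. Lang, *Finiteness theorems in geometric classfield theory*, Enseign. Math. 27 (1981).
- [KR1] K. Kato, H. Russell, *Albanese varieties with modulus and Hodge theory*, Ann. Inst. Fourier 62 (2012); numbering as in the 2009 text, arXiv:0906.0047.
- [KR2] K. Kato, H. Russell, *Modulus of a rational map into a commutative algebraic group*, Kyoto J. Math. 50 (2010).
- [KS] K. Kato, S. Saito, *Global class field theory of arithmetic schemes*, Contemp. Math. 55 (1986).
- [LM] M. Lüders, M. Morrow, *Milnor K-theory of p-adic rings*, J. reine angew. Math. (2023); arXiv:2101.01092.
- [Mi] J. Milne, *Values of zeta functions of varieties over finite fields*, Amer. J. Math. 108 (1986).
- [Ren] F. Ren, *Bloch's cycle complex and coherent dualizing complexes in positive characteristic*, arXiv:2104.09662.
- [RR] F. Ren, K. Rülling, *Duality for Hodge–Witt cohomology with modulus*, arXiv:2403.18763.
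- [Ru] H. Russell, *Albanese varieties with modulus over a perfect field*, Algebra Number Theory 7 (2013).
- [Se] J.-P. Serre, *Morphismes universels et variété d'Albanese* and *Morphismes universels et différentielles de troisième espèce*, Séminaire Chevalley 1958/59.
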